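\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,tmargin=35mm,bmargin=32mm,hmargin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sHom}{\underline{Hom}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\sGProj}{\underline{\mathsf{GProj}}}
\newcommand{\mm}{\mathfrak{m}}
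\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Ft}{\mathcal{F}_{\mathrm t}}
\newcommand{\Fs}{\mathcal{F}_{\mathrm s}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Sum}{\mathop{\Sigma^{*}}\nolimits}

\title[Large indecomposable Cohen--Macaulay modules]{Arbitrarily large indecomposable Cohen--Macaulay modules over orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Cohen--Macaulay analogue of the third Brauer--Thrall conjecture in every Krull dimension. Let $A$ be an order with an isolated singularity over a complete Cohen--Macaulay local ring with algebraically closed residue field. If $A$ is of infinite Cohen--Macaulay type, then it has indecomposable balanced big Cohen--Macaulay modules of arbitrarily large cardinality. If $A$ is also Gorenstein, then the indecomposable objects of the stable category of Gorenstein-projective modules form a proper class. Along the way we extend Crawley-Boevey's theorem on generic modules to these orders.
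\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a finite-dimensional algebra of finite representation type, all indecomposable modules are finite-dimensional \cite{RT74}. In infinite type, Auslander \cite{Aus76} found at least one that is not. Simson \cite{Sim05} conjectured that there is then no bound at all on the size of the indecomposable modules. This is known as the \emph{third Brauer--Thrall conjecture}. Enomoto \cite{Eno26} recently proved it over algebraically closed fields, which gives the following picture.

\begin{theorem}[\cite{RT74,Aus76,Eno26}]\label{Artin}
For a finite-dimensional algebra $A$ over an algebraically closed field, the following are equivalent:
\begin{enumerate}[label=(\arabic*), font=\normalfont]
\item $A$ has finite representation type.
\item All indecomposable $A$-modules are finitely generated.
\item The isomorphism classes of indecomposable $A$-modules form a set.
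\end{enumerate}
\end{theorem}

In positive Krull dimension one studies Cohen--Macaulay (CM) modules over orders. Puninski and Los \cite{Pun18,LP19} classified the indecomposable pure-injective CM modules over two curve singularities. Nakamura \cite{Nak22}, using an appendix by Laking, then proved a general existence theorem. It says that if a complete Gorenstein order $A$ has infinite CM type, then the stable category $\sGProj A$ of Gorenstein-projective modules has a non-compact indecomposable pure-injective object. Pure-injective indecomposables form a set, so this is an analogue of Auslander's theorem and says nothing about Simson's question. Our main result answers that question for isolated singularities, Gorenstein or not.

\begin{theorem}\label{main}
Let $(R,\mm,k)$ be a complete CM local ring with $k$ algebraically closed, and let $A$ be an $R$-order with at most an isolated singularity. The following are equivalent:
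\begin{enumerate}[label=(\arabic*), font=\normalfont]
\item $A$ has finite CM type.
\item All indecomposable balanced big CM $A$-modules are finitely generated.
\item The isomorphism classes of indecomposable balanced big CM $A$-modules form a set.
\end{enumerate}
If $A$ is Gorenstein, they are also equivalent to:
\begin{enumerate}[label=(\arabic*), font=\normalfont, start=4]
\item The isomorphism classes of indecomposable objects of $\sGProj A$ form a set.
\end{enumerate}
More precisely, if \textup{(1)} fails, then for every cardinal $\lambda$ there is an indecomposable balanced big CM $A$-module $N$ with $\dim_k N/\mm N\geq\lambda$.
\end{theorem}

We use the terminology of \cite{Nak22}. An \emph{$R$-order} is a nonzero module-finite $R$-algebra that is maximal CM over $R$. It has \emph{at most an isolated singularity} if $A_{\mathfrak p}$ has global dimension $\dim R_{\mathfrak p}$ for all primes $\mathfrak p\neq\mm$. It is \emph{Gorenstein} if $\omega_A:=\Hom_R(A,\omega_R)$ is projective. An $A$-module $M$ is \emph{balanced big CM} if $M\neq \mm M$ and all systems of parameters of $R$ are $M$-regular. The ring $R$ need not contain a field.

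Call a balanced big CM $A$-module $M$ \emph{generic} if it is indecomposable, pure-injective and not finitely generated, and $M/\mm M$ has finite length over $\End_A(M)$. The proof of Theorem~\ref{main} also gives the following result, whose zero-dimensional case is due to Crawley-Boevey \cite{CB92}.

\begin{theorem}\label{generic}
For $R$ and $A$ as in Theorem~\ref{main}, the following are equivalent:
\begin{enumerate}[label=(\arabic*), font=\normalfont]
\item $A$ has a generic CM module.
\item There are infinitely many non-isomorphic indecomposable maximal CM $A$-modules of the same multiplicity.
\item There are at least $|k|$ such modules of the same multiplicity.
\end{enumerate}
\end{theorem}

We now relate these theorems to earlier work. Finite CM type has been characterized through direct sum decompositions of various classes of large modules \cite{Bel11,BFS19,PR22}. The failure of such a decomposition does not by itself produce indecomposable modules. For Gorenstein orders, a pure-injective form of the implication (2)$\Rightarrow$(1) of Theorem~\ref{main} is announced in the introduction of \cite{Nak22}. Enomoto's proof extends Bongartz's embeddings of Kronecker modules, and so rests on the structure theory behind the second Brauer--Thrall theorem. We know of no such theory for general orders. In particular, we do not know whether infinite CM type implies the conditions of Theorem~\ref{generic}; see \cite{LW13,HY26} for this problem. Our proof avoids the question, so it also proves Theorem~\ref{Artin} without the second Brauer--Thrall theorem. Unlike \cite{Eno26}, it does not realize every infinite cardinal.

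The proof works with finitely presented functors on the category of maximal CM modules. We look for a functor $\Phi$ with a separated descending chain of subfunctors, each of which detects whether $\Phi$ vanishes. We call such data a \emph{seed}. If there is a generic module, a transcendental endomorphism of a functor gives a pencil of extensions, and the pencil gives a seed (Propositions~\ref{pencil} and~\ref{seed1}). If there is none, the indecomposable maximal CM modules are countable in number. A seed then comes from a countably generated maximal Serre subcategory (Proposition~\ref{seed2}). In the appendix we turn any seed into arbitrarily large modules $M$ for which $\Phi(M)$ cannot be split. Removing the part of $M$ that $\Phi$ does not see leaves an indecomposable module.

The appendix adapts the ``easy black box'' method of Shelah, Corner, Dugas and G\"obel; see \cite{CG85,GT12}. The idea of making all endomorphisms definable far down a chain of definable subgroups is Shelah's; see \cite{AGS21}.

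\begin{remark}
The implication (4)$\Rightarrow$(1) fails for non-isolated singularities. Let $R=k[[y]]$ and $A=R[x]/(x^2)$, which has infinite CM type. A Gorenstein-projective $A$-module is a free $R$-module with a square-zero endomorphism. As $R$ is hereditary, taking homology matches the objects of $\sGProj A$ with the $R$-modules, up to isomorphism and compatibly with direct sums. By Kaplansky \cite{Kap54}, a complete discrete valuation ring has only countably many indecomposable modules.
\end{remark}

\section{Preliminaries}

From now on $R$ and $A$ are as in Theorem~\ref{main}, and $d=\dim R$. Modules are right modules unless we say otherwise. We write $\CM A$ for the category of maximal CM $A$-modules, $(-)^\vee$ for Matlis duality, and $\ell$ for length over $R$.

\subsection{Big Cohen--Macaulay modules}
We use the following standard facts; see \cite{Aus78,AR87,AB89,Yos90} and \cite[\S 2]{Nak22}.
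\begin{itemize}
\item $\Hom_R(-,\omega_R)$ is an exact duality between $\CM A$ and $\CM A^{\mathrm{op}}$. The injective objects of $\CM A$ form $\add\omega_A$. Finitely generated modules are pure-injective.
\item Every finitely generated module has a surjective right $\CM A$-approximation whose kernel has a finite resolution by $\add\omega_A$.
\item For $X\in\CM A$, the stable endomorphism rings of $X$ modulo $\add A$ and modulo $\add\omega_A$ have finite length. The category $\CM A$ has Auslander--Reiten sequences, and $\sHom_A(X,-)^\vee\cong\Ext^1_A(-,\tau X)$ on $\CM A$.
\end{itemize}

Let $\cL$ be the class of $A$-modules on which every system of parameters of $R$ is a weak regular sequence. The balanced big CM modules are the $M\in\cL$ with $M\neq\mm M$. The class $\cL$ is closed under direct sums, filtered colimits, extensions, pure submodules and pure quotients. It contains all $d$th syzygies, hence all Gorenstein-projective modules. For $A=R$ the next lemma is due to Holm \cite{Hol17}.

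\begin{lemma}\label{Holm}
Every finitely generated $A$-module $Z$ admits a map $Z\to X$ with $X\in\CM A$ through which all maps from $Z$ to modules in $\cL$ factor. Hence $\cL$ consists of the filtered colimits of modules in $\CM A$, and each countably generated module in $\cL$ is the colimit of a sequence in $\CM A$.
\end{lemma}

\begin{proof}
Write $(-)^\dagger=\RHom_R(-,\omega_R)$. Take an approximation $0\to U\to X'\to\Hom_R(Z,\omega_R)\to0$ over $A^{\mathrm{op}}$ as above, and let $Q$ be the cone of $X'\to Z^\dagger$. There is a triangle $Q^\dagger\to Z\to X\to Q^\dagger[1]$ with $X=X'^\dagger\in\CM A$. We show that there is no nonzero morphism from $Q^\dagger$ to any $M\in\cL$ in the derived category.

We have $H^{-1}Q=U$, and all other cohomology of $Q$ lies in positive degrees. So $Q^\dagger$ is an iterated extension of $U^\dagger[-1]$ and of objects $E[i-j]$, where $i\geq1$ and $E=\Ext^j_R(H^iQ,\omega_R)$. The first is a bounded complex of projective modules in positive degrees, so it has no nonzero morphism to $M$. If $E\neq0$, its annihilator has height at least $j$ and so contains $j$ elements of a system of parameters. Hence $\Ext_A^{j-i}(E,M)=0$. This proves the first assertion.

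The second assertion follows by Lenzing's criterion for being a filtered colimit \cite[\S4]{CB94}. Suppose that $M\in\cL$ is generated by $m_0,m_1,\dots$. Start with $C_0=0$. Given $C_n\to M$, factor the inclusion of the submodule generated by its image and $m_n$ through some $C_{n+1}\in\CM A$. Then $M=\varinjlim C_n$.
\end{proof}

\subsection{Finitely presented functors}
Let $\cF$ be the category of covariant functors on $\CM A$ of the form $\Psi=\Coker\Hom_A(f,-)$, with $f$ a morphism in $\CM A$. By Lemma~\ref{Holm}, $\CM A$ has weak cokernels, so $\cF$ is abelian. The same formula defines $\Psi(M)$ for $M\in\cL$. The module $\Psi(M)$ depends exactly on $\Psi$. As a functor of $M$, it commutes with filtered colimits and is exact on pure exact sequences.

For $\sigma\in\Psi(X)$ and $g\colon X\to M$ we write $g\sigma$ for $\Psi(g)(\sigma)$. If $X\in\CM A$, the subfunctor $\gen\sigma$ generated by $\sigma$ is given by
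\[
\gen\sigma(M)=\{g\sigma\mid g\in\Hom_A(X,M)\}.
\]
These are exactly the subobjects of $\Psi$ in $\cF$, and ``subfunctor'' will always refer to them.

Let $\Ft\subseteq\cF$ consist of the functors killed by a power of $\mm$, and let $\Fs\subseteq\cF$ consist of those vanishing on $\omega_A$. Since the singularity is isolated, a functor that vanishes on $\omega_A$ or on $A$ lies in $\Ft$. In particular $\Fs\subseteq\Ft$.

Every indecomposable $X\in\CM A$ has a left almost split map. For $X$ non-injective it comes from the Auslander--Reiten sequence. For $X$ dual to a projective module $P$, it is dual to the map to $P$ given by a right $\CM A^{\mathrm{op}}$-approximation of $\rad P$. Thus the simple functor $S_X=\Hom_A(X,-)/\rad(X,-)$ lies in $\Ft$. Let $\cF_0$ be the Serre subcategory generated by the $S_X$. For $M\in\cL$ we have
\begin{equation}\label{summand}
S_X(M)\neq0\iff X\text{ is a direct summand of }M.
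\end{equation}
Indeed, a map $X\to M$ that does not factor through the left almost split map is a filtered colimit of split monomorphisms. It is therefore pure, and so it splits.

\begin{lemma}\label{embed}
Let $\Psi\in\Ft$. Then the contravariant functor $\Psi^\vee$ on $\CM A$ is finitely presented. Moreover, $\Psi$ is the kernel of $-\otimes_Ag$ for a map $g$ between left $A$-modules of finite length.
\end{lemma}

\begin{proof}
Since $\CM A$ has weak kernels, the class of $\Psi\in\Ft$ with $\Psi^\vee$ finitely presented is closed under kernels, cokernels and extensions. It contains $-\otimes_AZ$ for $Z$ of finite length, because the dual $\Hom_A(-,Z^\vee)$ is presented by approximations. It contains each $\sHom_A(X,-)$ by Auslander--Reiten duality, and hence every functor vanishing on $A$. The kernel and cokernel of the canonical map $-\otimes_A\Psi(A)\to\Psi$ vanish on $A$. This gives the first assertion.

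The presentation of $\Psi$ extends it to a coherent functor on all finitely generated $A$-modules. Such a functor embeds in $-\otimes_AZ$ for a finitely generated left module $Z$; see \cite{Aus66} or \cite[Chapter 10]{Pre09}. Dually, $\Hom_A(-,Z^\vee)\to\Psi^\vee$ is onto. A generator of $\Psi^\vee$ lifts to a map $X\to Z^\vee$, and the image of this map lies in $(Z/\mm^jZ)^\vee$ for some $j$. Hence $\Psi$ embeds in $-\otimes_AZ/\mm^jZ$. Apply the same argument to the cokernel of this embedding. Finally, a morphism between tensor functors is induced by its value at $A$.
\end{proof}

\subsection{Serre subcategories and generic modules}
Put $\Theta=-\otimes_AA/\rad A$. By Lemma~\ref{embed}, $\Theta$ generates $\Ft$ as a Serre subcategory. Let $\fS$ be the set of Serre subcategories $\cN$ with $\cF_0\subseteq\cN\subsetneq\Ft$. Here properness means $\Theta\notin\cN$, so each member of $\fS$ lies in a maximal one.

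\begin{lemma}\label{stable}
The set $\fS$ is empty if and only if $A$ has finite CM type. For each $\cN\in\fS$ there is $\Phi\in\Fs\setminus\cN$ with $\mm\Phi=0$.
\end{lemma}

\begin{proof}
If $X$ is indecomposable and $0\neq\sigma\in\Psi(X)$, then $S_X$ is a quotient of $\gen\sigma$. In finite type, induction on $\sum_X\ell(\Psi(X))$ therefore gives $\Ft=\cF_0$. In infinite type $\Theta\notin\cF_0$, since $\Theta$ is nonzero on every indecomposable. In all cases, induction on $\ell(\Psi(\omega_A))$ shows that $\Fs$ and $\cF_0$ generate $\Ft$. So some $\Psi\in\Fs$ is not in $\cN$, and we can take for $\Phi$ one of the functors $\mm^i\Psi/\mm^{i+1}\Psi$.
\end{proof}

For a Serre subcategory $\cN$ of $\cF$, let $\cV(\cN)$ be the class of $M\in\cL$ on which all functors in $\cN$ vanish. Evaluation at such an $M$ factors through $\cF/\cN$. By Lemma~\ref{Holm}, $\cL$ is a definable class of modules and a locally finitely presented category whose finitely presented objects form $\CM A$. The correspondence between Serre subcategories and closed sets of the Ziegler spectrum then gives the following; see \cite[\S3]{CB94}, \cite{Kra98} and \cite[Chapter 12]{Pre09}.

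\begin{theorem}\label{Ziegler}
If $\Psi\in\cF\setminus\cN$, there is an indecomposable pure-injective $M\in\cV(\cN)$ with $\Psi(M)\neq0$. If $\Psi$ is simple in $\cF/\cN$, then $\Psi(M)$ is a simple $\End_A(M)$-module.
\end{theorem}

\begin{lemma}\label{length}
There is a generic CM $A$-module if and only if $\Ft/\cN$ has a simple object for some maximal $\cN\in\fS$. This holds if infinitely many indecomposables in $\CM A$ have the same multiplicity.
\end{lemma}

\begin{proof}
Let $\cN$ be maximal and let $\Psi$ be simple in $\Ft/\cN$. By maximality, every object of $\Ft/\cN$ has a finite filtration by copies of $\Psi$. Take $M$ as in Theorem~\ref{Ziegler}. Then $M/\mm M$ is nonzero and of finite length over $\End_A(M)$. By \eqref{summand}, $M$ is not finitely generated. So $M$ is generic.

Conversely, let $\chi\colon\Ft\to\NN$ be a nonzero function that is additive on short exact sequences and vanishes on $\cF_0$. Then $\chi^{-1}(0)\in\fS$, and all objects of the quotient by it have finite length. The same is true for a maximal member of $\fS$ containing $\chi^{-1}(0)$. So it suffices to find such a function $\chi$.

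If $M$ is generic, let $\chi(\Psi)$ be the length of $\Psi(M)$ over $\End_A(M)$. If $X_1,X_2,\dots$ are non-isomorphic indecomposables of multiplicity $e$, then $\ell(\Theta(X_i))\leq e$. In that case let $\chi(\Psi)$ be the limit of $\ell(\Psi(X_i))$ along a non-principal ultrafilter. In both cases $\chi$ vanishes on $\cF_0$ and $0<\chi(\Theta)<\infty$. As $\Theta$ generates $\Ft$, all values of $\chi$ are finite.
\end{proof}

\begin{lemma}\label{transcendental}
Let $\cN\in\fS$ be maximal and let $\Phi$ be simple in $\Ft/\cN$. Then $\Phi$ has an endomorphism in $\Ft/\cN$ that is transcendental over $k$.
\end{lemma}

\begin{proof}
The endomorphism ring is a division algebra over the algebraically closed field $k$. If the claim fails, it equals $k$. Let $E$ be the injective envelope of $\Phi$ in the ind-completion of $\Ft/\cN$. Every object of $\Ft/\cN$ is filtered by copies of $\Phi$. So $F=\Hom(-,E)^\vee$ is an exact $R$-linear functor from $\Ft$ to $R$-modules of finite length, and its kernel is $\cN$.

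The functor $Z\mapsto F(-\otimes_AZ)$ on left modules of finite length is right exact. It is therefore isomorphic to $X\otimes_A-$, where $X=\varprojlim_jF(-\otimes_AA/\mm^jA)$. This module $X$ is nonzero, and it is finitely generated because $R$ is complete.

Let $\boldsymbol x=x_1,\dots,x_d$ be a system of parameters. On $\CM A$, the functor $-\otimes_RR/(x_1^j,\dots,x_d^j)$ has a filtration by $j^d$ copies of $-\otimes_RR/(\boldsymbol x)$. Applying $F$ gives
\[
\ell\bigl(X/(x_1^j,\dots,x_d^j)X\bigr)=j^d\,\ell(X/\boldsymbol xX)\qquad(j\geq1).
\]
Lech's formula \cite[Theorem 14.12]{Mat89} now yields $e(\boldsymbol x;X)=\ell(X/\boldsymbol xX)$, so $X\in\CM A$; see \cite[\S4.7]{BH98}. By Lemma~\ref{embed}, $F(\Psi)\cong\Psi(X)$ for all $\Psi\in\Ft$. For an indecomposable summand $X'$ of $X$ we get $F(S_{X'})\neq0$, contrary to $\cF_0\subseteq\cN$.
\end{proof}

\subsection{Seeds}
For $Y\in\cL$ put $\cN_Y=\{\Psi\in\Fs\mid\Psi(Y)=0\}$ and $\cV_Y=\cV(\cN_Y)$. Evaluation at $Y$ is exact and faithful on $\Fs/\cN_Y$. In particular, if two subfunctors of a functor in $\Fs$ satisfy $\Psi(Y)\subseteq\Psi'(Y)$, then $\Psi(Z)\subseteq\Psi'(Z)$ for all $Z\in\cV_Y$.

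\begin{definition}\label{seed}
Let $\Phi\in\Fs$ with $\mm\Phi=0$, and let $Y\in\cL$. Let $C_0\to C_1\to\cdots$ be a sequence in $\CM A$ with colimit $C$, and let $c_0\in\Phi(C_0)$. Write $c_n$ for the image of $c_0$ in $\Phi(C_n)$ and put $\Phi_n=\gen{c_n}$, so that $\Phi\supseteq\Phi_0\supseteq\Phi_1\supseteq\cdots$. These data form a \emph{seed} if:
\begin{enumerate}[label=(S\arabic*)]
\item $C\in\cV_Y$, and $\Phi(Y)$ has countable dimension over $k$.
\item $\Phi_n(Y)\neq0$ for all $n$, and $\bigcap_n\Phi_n(Y)=0$.
\item If $\Psi\subseteq\Phi$ and $\Psi(Y)\neq0$, then every $Z\in\cV_Y$ with $\Psi(Z)=0$ has $\Phi(Z)=0$.
\end{enumerate}
\end{definition}

The model to keep in mind is the forgetful functor on torsion-free $k[t]$-modules, with $Y=k[t]$, $C=k[t,t^{-1}]$ and $\Phi_n=t^n\Phi$.

\section{Proof of the main theorems}

A \emph{pencil} is an $A[t]$-module $B$ with an exact sequence $0\to X''[t]\to B\to X'[t]\to0$ of $A[t]$-modules, where $X',X''\in\CM A$. Let $R(t)$ be the localization of $R[t]$ at $\mm R[t]$, and put $B(t)=B\otimes_{R[t]}R(t)$. As $A$-modules, $B$ and its localizations lie in $\cL$. For $\Psi\in\cF$, the $R[t]$-module $\Psi(B)$ is finitely generated, and its formation commutes with localization. Hence $\Psi(B(t))$ has finite length over $R(t)$ for $\Psi\in\Fs$, and all objects of $\Fs/\cN_{B(t)}$ have finite length.

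\begin{proposition}\label{pencil}
If $A$ has a generic CM module, there is a pencil $B$ such that some simple object of $\Fs/\cN_{B(t)}$ has an endomorphism transcendental over $k$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{stable} and~\ref{length}, there are a maximal $\cN\in\fS$ and a functor $\Phi\in\Fs$ with $\mm\Phi=0$ that is simple in $\Ft/\cN$. Lemma~\ref{transcendental} gives a transcendental endomorphism $\delta$ of $\Phi$ in that quotient. Let $\rho\subseteq\Phi\oplus\Phi$ be a subfunctor that becomes the graph of $\delta$. Choose $M\in\cV(\cN)$ and $0\neq m\in\Phi(M)$. Then $p(\delta)m\neq0$ for every nonzero polynomial $p$ over $k$.

Write $\Phi=\Coker\Hom_A(a,-)$ with $a\colon X_1\to X_2$. Write $[g]\in\Phi(N)$ for the class of a map $g\colon X_1\to N$. The functor $\rho$ is generated by a pair $([b_0],[b_1])$ with $b_0,b_1\colon X_1\to X_0$. Take an exact sequence $0\to X_1\xrightarrow{j}J\to X'\to0$ in $\CM A$ with $J\in\add\omega_A$, and put
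\[
B=\Coker\Bigl(X_1[t]\xrightarrow{(b_1-tb_0,\;a,\;j)}(X_0\oplus X_2\oplus J)[t]\Bigr).
\]
This is an extension of $X'[t]$ by $(X_0\oplus X_2)[t]$, so it is a pencil. Let $v\in\Phi(B)$ be the image of $[b_0]$ under the canonical map $X_0\to B$. Since $[a]=0$ and $\Phi(J)=0$, the image of $[b_1]$ is $tv$. Thus $(v,tv)\in\rho(B)$.

For $i\geq0$ choose $g_i\colon X_0\to M$ with $[g_ib_0]=\delta^im$ and $[g_ib_1]=\delta^{i+1}m$. Then $g_ib_1-g_{i+1}b_0+h_ia=0$ for some $h_i\colon X_2\to M$. The maps $g_i$ on $t^iX_0$, $h_i$ on $t^iX_2$, and $0$ on $J[t]$ therefore define an $A$-linear map $B\to M$. It sends $p(t)v$ to $p(\delta)m$.

Regard $\rho$ as a linear relation on $\Phi$. Define subfunctors $\Xi_n$ and $\Lambda_n$ of $\Phi$ by $\Xi_0=0$, $\Xi_{n+1}=\rho(\Xi_n)$ and $\Lambda_0=\Phi$, $\Lambda_{n+1}=\rho^{-1}(\Lambda_n)$. As $\rho(M)$ is a graph, $\Xi_n(M)=0$. Using the map $B\to M$, we see that $p(t)v\notin\Xi_n(B)$ for $p\neq0$. Hence $v\notin\Xi_n(B(t))$. On the other hand, $v\in\Lambda_n(B(t))$ for all $n$.

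In $\Fs/\cN_{B(t)}$ the increasing chain $(\Xi_n)$ and the decreasing chain $(\Lambda_n)$ become constant, say with values $\Xi$ and $\Lambda$. Then $\Lambda=\rho^{-1}(\Lambda)$ and $\rho(\Xi)=\Xi$, so $\rho$ induces an endomorphism $\theta$ of $\Lambda/(\Lambda\cap\Xi)$. After evaluation at $B(t)$, the class of $v$ is a nonzero eigenvector of $\theta$ with eigenvalue $t$. So $\theta$ is transcendental over $k$. If all simple objects of $\Fs/\cN_{B(t)}$ had endomorphism ring $k$, all its morphism spaces would have finite length over $R$, and $\theta$ could not exist. Since $k$ is algebraically closed, the proposition follows.
\end{proof}

We fix notation for the next two proofs. Let $B$ be as in Proposition~\ref{pencil}, and let $\Phi$ and $\delta$ now denote the simple object and the endomorphism in its statement. Replacing $\Phi$ by $\Phi/\mm\Phi$, we may assume that $\mm\Phi=0$. Represent the graph of $\delta$ by a subfunctor $\rho\subseteq\Phi\oplus\Phi$. Choose $f\in R[t]\setminus\mm R[t]$ such that, for $Y=B_f$, the module $\Phi(Y)$ is free over $\mathcal O=k[t]_f$ and the first projection $\rho(Y)\to\Phi(Y)$ is bijective. Then $\delta$ is an endomorphism of $\Phi$ in $\Fs/\cN_Y$, and it acts on $\Phi(Y)$ by a square matrix over $\mathcal O$.

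\begin{proof}[Proof of Theorem~\ref{generic}]
The implication (3)$\Rightarrow$(2) is clear, and (2)$\Rightarrow$(1) is part of Lemma~\ref{length}. Assume (1). For $r\in R$ with residue $\bar r\in k$, the module $B^r=B/(t-r)B$ is an extension of $X'$ by $X''$. So it is maximal CM, and its multiplicity does not depend on $r$.

For $X\in\CM A$, the $R[t]$-module $\Ext^1_A(X,B)$ is finitely generated and killed by a power of $\mm$. Hence $t-r$ acts injectively on it when $\bar r$ lies outside a finite set. For such $r$ we have $\Hom_A(X,B^r)=\Hom_A(X,B)/(t-r)$. It follows that for each $\Psi\in\cF$ we have $\Psi(B^r)=\Psi(B)/(t-r)$ for almost all $\bar r$.

Apply this to $\Phi$ and $\rho$. For almost all $\bar r$, the relation $\rho(B^r)$ is the graph of the matrix $\delta$ evaluated at $t=\bar r$. The characteristic polynomial of this evaluated matrix is thus an isomorphism invariant of $B^r$. Since $\delta$ is transcendental, its characteristic polynomial has a non-constant coefficient. So the $B^r$ fall into at least $|k|$ isomorphism classes. Their indecomposable summands have bounded multiplicity, and (3) follows.
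\end{proof}

\begin{proposition}\label{seed1}
If $A$ has a generic CM module, then a seed exists.
\end{proposition}

\begin{proof}
We use $\Phi$ and $Y$ as above. The space $\Phi(Y)$ has countable dimension. For every nonzero polynomial $p$ over $k$, the map $p(\delta)$ is bijective on $\Phi(B(t))$ and so injective on $\Phi(Y)$. For $0\neq g\in\mathcal O$, the space $\Phi(Y)/g\Phi(Y)$ is finite-dimensional, so there is $p\neq0$ with
\begin{equation}\label{pg}
p(\delta)\Phi(Y)\subseteq g\Phi(Y).
\end{equation}

Let $\Psi\subseteq\Phi$ with $\Psi(Y)\neq0$. Then $\Psi(B(t))=\Phi(B(t))$ by simplicity, so $\Psi(Y)\supseteq g\Phi(Y)$ for some $g\neq0$. By \eqref{pg}, some $p(\delta)$ embeds $\Phi$ into $\Psi$ in $\Fs/\cN_Y$. This proves (S3).

Now fix a nonzero non-unit $g\in\mathcal O$ and a polynomial $p\neq0$ satisfying \eqref{pg}. Let $h\in R[t]$ lift a unit multiple of $\det p(\delta)\in\mathcal O$, and put $C=Y_h$. Then $C\in\cV_Y$, which gives (S1). Moreover $\Phi(C)\neq0$, and $p(\delta)$ is bijective on $\Phi(C)$. By Lemma~\ref{Holm} we can write $C=\varinjlim C_n$, with an element $c_0\in\Phi(C_0)$ whose image in $\Phi(C)$ is nonzero. Then $\Phi_n(C)\neq0$, so $\Phi_n(Y)\neq0$.

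Given $l$, let $\Psi\subseteq\Phi$ represent the image of $p(\delta)^l$. Since $\Psi(C)=\Phi(C)$, we have $c_n\in\Psi(C_n)$ for large $n$. For such $n$, $\Phi_n(Y)\subseteq\Psi(Y)\subseteq g^l\Phi(Y)$. Krull's intersection theorem gives (S2).
\end{proof}

We turn to the case where there is no generic module. The category $\Ft$ may have uncountably many isomorphism classes even when $\CM A$ has only countably many. The next lemma deals with this.

\begin{lemma}\label{countable}
Suppose that $\CM A$ has a countably infinite number of indecomposables. Then some maximal $\cN\in\fS$ is generated, as a Serre subcategory, by countably many functors.
\end{lemma}

\begin{proof}
Consider the functors $\Xi=\bigl(\Hom_A(-,X)/\mm^n\Hom_A(-,X)\bigr)^\vee$ with $X\in\CM A$ and $n\geq1$. There are countably many, and their values have finite length. Each $\Psi\in\Ft$ embeds in one of them, because $\Psi^\vee$ is finitely generated by Lemma~\ref{embed}. So there is a sequence of pairs $(\Xi_i,X_i)$ such that each $\Psi\in\Ft$ is isomorphic to the functor $\gen y$ generated by some $y\in\Xi_i(X_i)$, for some $i$.

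For $\cN\in\fS$, let $U_i(\cN)$ be the $R$-submodule of $\Xi_i(X_i)$ generated by all $y$ with $\gen y\in\cN$. If $y\in U_i(\cN)$ and $\gen y\in\Ft$, then $\gen y$ is a subquotient of a finite direct sum of functors in $\cN$, so $\gen y\in\cN$.

Start with $\cN_0=\cF_0$, which is countably generated. Among the members of $\fS$ obtained by adjoining finitely many functors to $\cN_i$, choose $\cN_{i+1}$ with $U_i(\cN_{i+1})$ of maximal length. The union $\cN$ of the $\cN_i$ is countably generated and does not contain $\Theta$. Suppose that $\Psi\cong\gen y$ with $y\in\Xi_i(X_i)$, and that $\cN$ and $\Psi$ generate a member of $\fS$. Then so do $\cN_{i+1}$ and $\Psi$. By the choice of $\cN_{i+1}$ we get $y\in U_i(\cN_{i+1})$, so $\Psi\in\cN$. Thus $\cN$ is maximal.
\end{proof}

\begin{proposition}\label{seed2}
If $A$ has infinite CM type and no generic CM module, then a seed exists.
\end{proposition}

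\begin{proof}
By Lemma~\ref{length}, there are finitely many indecomposables of each multiplicity. So we can take $\cN$ as in Lemma~\ref{countable}. By Lemma~\ref{length} again, $\Ft/\cN$ has no simple object. Write the generators of $\cN$ as $\Coker\Hom_A(f_i,-)$ with $f_i\colon X_i\to X_i'$, $i\in\NN$. A module $Z\in\cL$ lies in $\cV(\cN)$ if and only if, for all $i$, every map $X_i\to Z$ factors through $f_i$.

For $D\in\CM A$ define an \emph{$i$-step} $D\to D'$ as follows. Choose a map $X_i^r\to D$ whose components generate the $R$-module $\Hom_A(X_i,D)$. Form the pushout along $f_i^r$, and map it to some $D'\in\CM A$ as in Lemma~\ref{Holm}. Every composite $X_i\to D\to D'$ factors through $f_i$. Every map from $D$ to a module in $\cV(\cN)$ extends to $D'$. The first property shows that a sequence in $\CM A$ has its colimit in $\cV(\cN)$ if it contains infinitely many $i$-steps for each $i$.

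Take $\Phi$ as in Lemma~\ref{stable}, with a generator $c_0\in\Phi(D_0)$. Let $Y\in\cV(\cN)$ be the colimit of a sequence $D_0\to D_1\to\cdots$ consisting only of steps, with each $i$ used infinitely often. Then every map from $D_m$ to a module in $\cV(\cN)$ extends to $Y$. By Theorem~\ref{Ziegler} this implies $\Phi(Y)\neq0$. By maximality, $\cN$ is then exactly the class of functors in $\Ft$ that vanish on $Y$. The extension property also shows the following, for $y\in\Phi(D_m)$ with image $\bar y\in\Phi(Y)$ and for $\Psi\subseteq\Phi$:
\begin{equation}\label{atomic}
\bar y\in\Psi(Y)\ \Longrightarrow\ \gen y\subseteq\Psi\text{ in }\Ft/\cN.
\end{equation}
The space $\Phi(Y)$ is the union of the finite-dimensional images $U_m$ of the $\Phi(D_m)$.

Let $\Psi\subseteq\Phi$ with $\Psi(Y)\neq0$. Then $\cN$ and $\Psi$ generate $\Ft$. So $\Phi$ has a finite filtration whose factors are subquotients of $\Psi$ or lie in $\cN\cap\Fs=\cN_Y$. This proves (S3).

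We claim that for such a $\Psi$ and any $m$, there is $\Psi'\subseteq\Psi$ with $\Psi'(Y)\neq0$ and $U_m\cap\Psi'(Y)=0$. Suppose that $0\neq\bar y\in U_m\cap\Psi(Y)$. By \eqref{atomic}, $\gen y$ is a nonzero subobject of $\Psi$ in $\Ft/\cN$. It is not simple, so some $\Psi'\subseteq\Psi$ becomes a nonzero proper subobject of $\gen y$. By \eqref{atomic} again, $\bar y\notin\Psi'(Y)$. The claim follows by induction on $\dim_k(U_m\cap\Psi(Y))$.

Now build the sequence $(C_n)$, starting from $C_0=D_0$ and alternating two kinds of maps. The first kind are $i$-steps, with each $i$ used infinitely often. They do not change $\Phi_n(Y)$. For the $m$th map of the second kind, apply the claim to the current $\Phi_n$ and to $U_m$. A generator of the resulting $\Psi'\subseteq\gen{c_n}$ has the form $gc_n$ for some $g\colon C_n\to X$ in $\CM A$. We take $g$ as the next map, so that $\Phi_{n+1}=\Psi'$. The colimit $C$ lies in $\cV(\cN)\subseteq\cV_Y$, and (S1) and (S2) hold.
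\end{proof}

The next proposition is the only place where we use the appendix.

\begin{proposition}\label{nosplit}
Given a seed and a cardinal $\lambda$, there is $M\in\cV_Y$ with $\dim_k\Phi(M)\geq\lambda$ and the following property. Let $Z_1,Z_2\in\cV_Y$, and suppose that some $k$-linear isomorphism $\Phi(M)\cong\Phi(Z_1)\oplus\Phi(Z_2)$ identifies $\Psi(M)$ with $\Psi(Z_1)\oplus\Psi(Z_2)$ for all $\Psi\subseteq\Phi$. Then $\Phi(Z_1)=0$ or $\Phi(Z_2)=0$.
\end{proposition}

\begin{proof}
Take $M$ as in Theorem~\ref{blackbox}, and let $e$ be the projection of $\Phi(M)$ onto $\Phi(Z_1)$. It preserves every $\Phi_l(M)$. So there are $n$ and $\sigma\in\Phi(C_n)$ with $e(gc_n)=g\sigma$ for all $g\colon C_n\to M$. Thus
\[
\gen\sigma(M)=e\,\Phi_n(M)=\Phi_n(Z_1),
\]
and in particular $\gen\sigma(Z_2)=0$. If $\gen\sigma(Y)\neq0$, then $\Phi(Z_2)=0$ by (S3). Otherwise $\gen\sigma(M)=0$, so $\Phi_n(Z_1)=0$. Then $\Phi(Z_1)=0$ by (S2) and (S3).
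\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume (1). Then $\Theta\in\cF_0$ by Lemma~\ref{stable}. A balanced big CM module $M$ has $\Theta(M)\neq0$, so $S_X(M)\neq0$ for some $X$. By \eqref{summand} we get (2), and (2) implies (3). If $A$ is Gorenstein, every Gorenstein-projective module is a direct sum of finitely generated ones by \cite[Theorem 1.2]{Nak22}. This gives (4).

Now let $A$ have infinite CM type, and let $\lambda$ be an infinite cardinal. A seed exists by Proposition~\ref{seed1} or Proposition~\ref{seed2}. Take $M$ as in Proposition~\ref{nosplit}.

By Zorn's lemma, $M$ has a pure submodule $P$ that is maximal subject to $\Phi(P)=0$. Put $N=M/P$. Then $N\in\cV_Y$, and $\Psi(M)\to\Psi(N)$ is bijective for all $\Psi\subseteq\Phi$. Suppose that $N=Z_1\oplus Z_2$. By Proposition~\ref{nosplit} we may assume that $\Phi(Z_1)=0$. The preimage of $Z_1$ in $M$ is a pure submodule on which $\Phi$ vanishes, so $Z_1=0$. Hence $N$ is indecomposable. By Lemma~\ref{embed}, $\Phi(N)$ embeds in $N\otimes_AZ$ for some $Z$ of finite length. Therefore $\dim_kN/\mm N\geq\lambda$, and $N$ is balanced big CM. This proves the last assertion of the theorem, and shows that (3) fails.

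It remains to show that (4) fails when $A$ is Gorenstein. In this case every $\Psi\in\Fs$ is a cokernel of a map between functors
\[
\sHom_A(X,-)\cong\Ext^1_A(\Omega^{-1}X,-)\qquad(X\in\CM A).
\]
In particular $\Psi$ is well defined on $\sGProj A$. The functors $\Ext^i_A(X,-)$ with $i\geq1$ lie in $\Fs$ and vanish on all modules of finite projective dimension. Also, $\sGProj A$ is compactly generated by $\CM A$; see \cite[\S2]{Nak22}.

For $N\in\cV_Y$, call a map $f\colon Z\to N$ \emph{removable} if $Z$ is Gorenstein-projective and nonzero in $\sGProj A$, $\Phi(Z)=0$, and $\Psi(f)$ is injective for all $\Psi\in\Fs$. Given such a map, embed $Z$ in a projective module $Q$ with $Q/Z$ Gorenstein-projective, and form the pushout sequence
\[
0\to Z\to N\oplus Q\to N'\to0.
\]
The module $N'$ is an extension of $Q/Z$ by $N$, so it lies in $\cL$. Since $\Ext^2_A(\Omega^{-1}X,f)$ is injective, the sequence $\Psi(Z)\to\Psi(N)\to\Psi(N')\to0$ is exact for $\Psi=\sHom_A(X,-)$, and hence for all $\Psi\in\Fs$. Thus $N'\in\cV_Y$, and $\Psi(N)\to\Psi(N')$ is bijective for $\Psi\subseteq\Phi$. The maps $\sHom_A(X,N)\to\sHom_A(X,N')$ are surjective, and at least one is not injective.

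Start from $M$ and repeat this construction as long as possible, taking colimits at limit ordinals. The kernels in $\bigoplus_X\sHom_A(X,M)$ increase strictly, so the process stops. It yields a module $N\in\cV_Y$ that receives no removable map, and a map $M\to N$ that is bijective on all $\Psi\subseteq\Phi$.

Since $A$ is Iwanaga--Gorenstein, there is a surjection $G\to N$ with $G$ Gorenstein-projective and with kernel of finite projective dimension \cite[\S11.5]{EJ11}. Then $\Psi(G)\cong\Psi(N)$ for all $\Psi\in\Fs$. Suppose that $G\cong Z_1\oplus Z_2$ in $\sGProj A$. Both $Z_i$ lie in $\cV_Y$, so by Proposition~\ref{nosplit} we may assume that $\Phi(Z_1)=0$. The composite $Z_1\to G\to N$ is injective on all $\Psi\in\Fs$ but is not removable. Hence $Z_1=0$ in $\sGProj A$. Thus $G$ is indecomposable in $\sGProj A$, and its invariant $\dim_k\Phi(G)$ is at least $\lambda$. As $\lambda$ was arbitrary, (4) fails.
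\end{proof}

\appendix

\section{The black box}

Fix a seed, with notation as in Definition~\ref{seed}. We prove the following theorem in ZFC. The proof uses only (S1) and (S2).

\begin{theorem}\label{blackbox}
For every cardinal $\lambda$ there is $M\in\cV_Y$ with $\dim_k\Phi(M)\geq\lambda$ and the following property. If a $k$-linear endomorphism $e$ of $\Phi(M)$ preserves every $\Phi_l(M)$, then there are $n$ and $\sigma\in\Phi(C_n)$ such that $e(gc_n)=g\sigma$ for all $g\colon C_n\to M$.
\end{theorem}

For $\sigma\in\Phi(C_m)$ and $n\geq m$, we write $\sigma_n$ for the image of $\sigma$ in $\Phi(C_n)$, and $\sigma_\infty$ for its image in $\Phi(C)$. Replacing $Y$ by $Y^{(\NN)}$ changes neither $\cV_Y$ nor the seed conditions, so we assume that $Y\cong Y^{(\NN)}$.

\subsection{Coordinates}

\begin{lemma}\label{genericmap}
For each $n$ there is a map $g_n\colon C_n\to Y$ such that, for all $\sigma\in\Phi(C_n)$, $Z\in\cV_Y$ and $l\in\NN$,
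\[
g_n\sigma=0\ \Longrightarrow\ \gen\sigma(Z)=0,\qquad
g_n\sigma\in\Phi_l(Y)\ \Longrightarrow\ \gen\sigma(Z)\subseteq\Phi_l(Z).
\]
\end{lemma}

\begin{proof}
It suffices to treat $Z=Y$. Put $\Phi_\infty=0$. For a set $\mathcal G$ of maps $C_n\to Y$ and $l\leq\infty$, let $K_l(\mathcal G)$ be the space of $\sigma$ with $g\sigma\in\Phi_l(Y)$ for all $g\in\mathcal G$. Write $K_l$ when $\mathcal G$ is the set of all maps. As $\Phi(C_n)$ is finite-dimensional, some finite $\mathcal G$ has $K_\infty(\mathcal G)=K_\infty$. By (S2), $K_l(\mathcal G)=K_\infty=K_l$ for all large $l$. After adding finitely many maps to $\mathcal G$, we have $K_l(\mathcal G)=K_l$ for all $l$. Now combine the maps in $\mathcal G$ into a single map to $Y^{(\NN)}\cong Y$.
\end{proof}

Let $H=\varprojlim\Phi(Y)/\Phi_l(Y)$, and let $H_l$ be the kernel of $H\to\Phi(Y)/\Phi_l(Y)$. By (S2), $\Phi(Y)\subseteq H$. Enlarging $\lambda$, we may assume that it is a strong limit cardinal of countable cofinality, greater than $|H|$, $|k|$ and $2^{\aleph_0}$. Put $\kappa=2^\lambda=\lambda^{\aleph_0}$. This cardinal has uncountable cofinality.

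Let $I=\omega_1\times\lambda^{<\omega}$. A point $(\xi,s)$ has \emph{color} $\xi$, and its \emph{level} is the length of $s$. A \emph{branch} of color $\xi$ is a set $\eta=\{\eta(n)\mid n\in\NN\}$, where $\eta(n)=(\xi,b|_n)$ for some $b\in\lambda^\omega$. There are $\kappa$ branches of each color. A branch is determined by any infinite subset of it, so a countable set meets at most $2^{\aleph_0}$ branches in an infinite set. This proves:

\begin{lemma}\label{avoid}
Given a color and fewer than $\kappa$ countable subsets of $I$, some branch of that color meets each of them in a finite set.\qed
\end{lemma}

Let $W\subseteq H^I$ be the space of elements with countable support, and put $W_l=W\cap H_l^I$. It is complete and separated for this filtration, and $|W|=\kappa$.

We also need to sum series that do not converge. Choose a $k$-linear map $\Sum\colon H^\NN\to H$ that extends the sum of finitely supported sequences and sends $H_l^\NN$ into $H_l$. To construct it, identify $H$ with the product of the factors of its filtration, and extend the sum linearly on each factor. Applying $\Sum$ in each coordinate gives a map $\Sum\colon W^\NN\to W$ with the same properties. It agrees with the usual sum on convergent series. We write $\Sum_{n\geq m}$ when the terms with $n<m$ are taken to be zero.

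For a branch $\eta$ and $\sigma\in\Phi(C_m)$, let $s_\eta(\sigma)\in W$ have entry $g_n\sigma_n$ at $\eta(n)$ for $n\geq m$, and entry $0$ elsewhere. If $\sigma_\infty=0$, it has finite support. If $\sigma_\infty\neq0$, then all entries $g_n\sigma_n$ are nonzero, by Lemma~\ref{genericmap} with $Z=C$.

Call an element of $W$ \emph{standard} if it is a finite sum of elements of $\Phi(Y)^{(I)}$ and elements $s_\eta(\sigma)$. A standard element has a finite set of \emph{branches} such that, on every sufficiently high level, its support consists exactly of their points.

\subsection{Chains of extensions}
Let $M\in\cV_Y$, and let $\pi\colon\Phi(M)\to W$ be a linear map with $\pi\Phi_l(M)\subseteq W_l$ for all $l$. Denote the maps $C_n\to C_{n+1}$ by $\iota_n$. For a family $G=(G_n\colon C_n\to M)_{n\in\NN}$, let $M[G]$ be the colimit of the maps
\[
M\oplus C_n\to M\oplus C_{n+1},\qquad(x,y)\mapsto(x+G_ny,\ \iota_ny).
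\]
The canonical maps $u_n\colon C_n\to M[G]$ satisfy $u_n=G_n+u_{n+1}\iota_n$. There is a pure exact sequence $0\to M\to M[G]\to C\to0$, so $M[G]\in\cV_Y$. The rule
\begin{equation}\label{extend}
\pi(u_m\sigma)=\Sum_{n\geq m}\pi(G_n\sigma_n)\qquad(\sigma\in\Phi(C_m))
\end{equation}
is compatible with the transition maps. It extends $\pi$ to $\Phi(M[G])$, with $\pi\Phi_l(M[G])\subseteq W_l$.

Put $M_0=Y^{(I)}$, and let $\pi$ be the inclusion $\Phi(Y)^{(I)}\subseteq W$. For a branch $\eta$, let $G^\eta_n\colon C_n\to M_0$ be the map $g_n$ into the summand with index $\eta(n)$. We consider continuous chains $(M_\alpha)$ starting at $M_0$, with $\pi$ extended along them by \eqref{extend}, and we put $E_\alpha=\pi\Phi(M_\alpha)$. Such a chain is \emph{admissible} if at each step either $M_{\alpha+1}=M_\alpha$, or $M_{\alpha+1}=M_\alpha[G^{\eta_\alpha}+K^\alpha]$ for a branch $\eta_\alpha$ and maps $K_n^\alpha\colon C_n\to M_\alpha$ such that:
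\begin{enumerate}[label=(\roman*)]
\item all elements $\pi(K^\alpha_n\sigma)$ are supported in colors smaller than the color of $\eta_\alpha$;
\item $\eta_\alpha$ meets the support of each element of $E_\alpha$ in a finite set.
\end{enumerate}

\begin{lemma}\label{normal}
In an admissible chain, $\pi$ is injective. The support of each nonzero $w\in E_\alpha$ has a largest color, and the part of $w$ in that color is standard.
\end{lemma}

\begin{proof}
By (S2), all $c_n$ are nonzero, so $\Phi(C)\neq0$. Thus $E_{\beta+1}$ contains an element that is nonzero at almost all points of $\eta_\beta$, and (ii) shows that the branches $\eta_\beta$ are distinct.

By transfinite induction, each $y\in\Phi(M_\alpha)$ is the sum of an element $b\in\Phi(M_0)$ and finitely many elements $u^\beta_m\sigma^\beta$. Here the steps $\beta$ are distinct and $\sigma^\beta_\infty\neq0$. Suppose that $y\neq0$. Let $\xi$ be the largest color occurring in the support of $b$ or among these $\eta_\beta$. By (i), $\pi(y)$ vanishes in all larger colors. Its part in color $\xi$ is the sum of that part of $b$ and of the $s_{\eta_\beta}(\sigma^\beta)$ with $\eta_\beta$ of color $\xi$. This is standard and nonzero.
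\end{proof}

\subsection{Incompleteness}

\begin{lemma}\label{incomplete}
Let $(M_\alpha)$ be an admissible chain, and let $(y_n)$ be a sequence in $W$ that tends to zero. If $\sum_na_ny_n\in E_\alpha$ for all $(a_n)\in k^\NN$, then almost all $y_n$ are zero.
\end{lemma}

\begin{proof}
We use the following observation twice.
\begin{enumerate}[label=($*$)]
\item If a null sequence $(y_n)$ in $W$ has infinitely many nonzero terms, then the sums $\sum a_ny_n$ form a space of uncountable dimension.
\end{enumerate}
Indeed, a subsequence of nonzero terms whose orders in the filtration increase strictly gives an embedding of $k^\NN$.

Suppose that the lemma fails. Passing to a subsequence, we may assume that all $y_n$ are nonzero and that their largest colors $\xi_n$ are constant or strictly increasing.

Suppose that they increase strictly. Choose a point $i_n$ of color $\xi_n$ with $y_n(i_n)\neq0$. Pass to a subsequence in which, for each $n$, all later terms lie in some $W_l$ with $y_n(i_n)\notin H_l$. Earlier terms vanish at $i_n$, so $\sum y_n$ is nonzero at every $i_n$. Its support then has no largest color, contrary to Lemma~\ref{normal}.

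So $\xi_n=\xi$ for all $n$. Replace each $y_n$ by its part in color $\xi$. We obtain a null sequence of nonzero elements for which, by Lemma~\ref{normal}, all sums $\sum a_ny_n$ are standard. Let $J$ be the union of their supports, a countable set. The parts of these sums on a fixed level lie in $\Phi(Y)^{(J)}$, which has countable dimension by (S1). By ($*$), almost all $y_n$ vanish on any given level. We can therefore choose a subsequence together with levels $j_1<j_2<\cdots$, recursively, so that the terms after the $n$th vanish on level $j_n$. We may take $j_n$ as large as we like in terms of the first $n$ terms.

Suppose first that the $y_n$ have infinitely many branches in total. Choose each new term to have a branch not seen before. Since $k$ is infinite, we can choose $a_n\neq0$ so that no branch of the previous partial sum cancels. The $n$th partial sum then has at least $n$ branches, and we take $j_n$ so that it has at least $n$ nonzero entries on level $j_n$. The full sum has the same entries on that level. This is impossible for a standard element.

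So the $y_n$ have only finitely many branches $\eta_1,\dots,\eta_r$ in total. Let $J'$ be their union. Take $j_n$ so that the first $n$ terms are supported in $J'$ on level $j_n$. Every sum formed from the subsequence is then supported in $J'$ on all levels $j_n$, so its branches are among $\eta_1,\dots,\eta_r$. It therefore lies in the span of $\Phi(Y)^{(J\cup J')}$ and the elements $s_{\eta_i}(\sigma)$. This span has countable dimension, contrary to ($*$).
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{blackbox}]
A \emph{task} consists of:
\begin{itemize}
\item a linear map $\varphi\colon\Phi(M_0)\to W$ with $\varphi\Phi_l(M_0)\subseteq W_l$ for all $l$;
\item for each $n$, a finite set $P_n$ of pairs $(\gamma,w)$, with $\gamma\colon\Phi(C_n)\to W$ linear and $w\in W_n$, such that no $\sigma\in\Phi(C_n)$ satisfies $\gamma(\sigma)=w$ for all $(\gamma,w)\in P_n$.
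\end{itemize}
There are at most $\kappa^\lambda=\kappa$ tasks. List them in a sequence of length $\kappa$ in which each occurs cofinally often. We construct an admissible chain $(M_\alpha)_{\alpha\leq\kappa}$. At certain steps $\beta$ we also choose an element $z_\beta\in W$, and we ensure that it lies in no $E_\alpha$. This condition is preserved at limit steps.

Suppose that $M_\alpha$ is given, and let $(\varphi,(P_n))$ be the $\alpha$th task. Call the step \emph{active} if every $\gamma$ occurring in the task has the form $\pi\circ\Phi(g_\gamma)$ for some $g_\gamma\colon C_n\to M_\alpha$. If it is not active, put $M_{\alpha+1}=M_\alpha$.

If it is active, fix such maps $g_\gamma$. The supports of all the elements $w$ and $\gamma(\sigma)$ lie in one countable set, so there is a color $\xi$ above all their colors. We have $|E_\alpha|\leq\lambda+|\alpha|<\kappa$ and $|\Phi(M_0)|=\lambda$. By Lemma~\ref{avoid}, there is a branch $\eta$ of color $\xi$ that has finite intersection with the support of each element of $E_\alpha$, each value of $\varphi$, and each earlier $z_\beta$. Put
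\[
x=\sum_n\varphi(G^\eta_nc_n).
\]
The series converges because its $n$th term lies in $W_n$.

Any choice of pairs $(\gamma_n,w_n)\in P_n$ and scalars $a_n\in k$ gives a family $K=(K_n)$ and an element $z_K\in W$, namely
\[
K_n=\tilde a_n\,g_{\gamma_n},\qquad z_K=x+\sum_na_nw_n,
\]
where $\tilde a_n\in R$ lifts $a_n$. The extension $M_\alpha[G^\eta+K]$ satisfies (i) and (ii). By \eqref{extend}, the space $E(K)=\pi\Phi(M_\alpha[G^\eta+K])$ consists of the elements
\begin{equation}\label{EK}
y+s_\eta(\sigma)+\Sum_{n\geq m}a_n\gamma_n(\sigma_n)\qquad(y\in E_\alpha,\ m\in\NN,\ \sigma\in\Phi(C_m)).
\end{equation}
The element \eqref{EK} agrees with $s_\eta(\sigma)$ at almost all points of $\eta$, and its class modulo $E_\alpha$ depends only on $\sigma_\infty$.

\emph{Claim: $z_K\notin E(K)$ for some choice.} Suppose not. Taking all $a_n=0$, we find $\sigma\in\Phi(C_m)$ with $x-s_\eta(\sigma)\in E_\alpha$. For any other choice, $z_K$ agrees with $x$ on $\eta$. So if $z_K$ has the form \eqref{EK} with $\sigma'$ in place of $\sigma$, then $\sigma'_\infty=\sigma_\infty$, and we may take $\sigma'=\sigma$. Hence, for every choice with $a_n=0$ for $n<m$,
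\begin{equation}\label{difference}
\Sum_{n\geq m}a_n\bigl(w_n-\gamma_n(\sigma_n)\bigr)\in E_\alpha.
\end{equation}

Fix $l$. Modulo $W_l$, the element $x$ equals a value of $\varphi$, so almost all entries of $x$ on $\eta$ lie in $H_l$. Since $x-s_\eta(\sigma)\in E_\alpha$, it follows that $g_n\sigma_n\in\Phi_l(Y)$ for all large $n$. Lemma~\ref{genericmap} with $Z=M_\alpha$ then gives $\gamma_n(\sigma_n)\in W_l$ for all large $n$. Thus the sequence $y_n=w_n-\gamma_n(\sigma_n)$ tends to zero. By the definition of a task, we can choose the pairs so that $y_n\neq0$ for all $n\geq m$. As the scalars $a_n$ for $n\geq m$ are arbitrary, \eqref{difference} contradicts Lemma~\ref{incomplete}. This proves the claim.

For a choice as in the claim, put $M_{\alpha+1}=M_\alpha[G^\eta+K]$ and $z_\alpha=z_K$. Every element of $E_{\alpha+1}\setminus E_\alpha$ is nonzero at almost all points of $\eta$, so no earlier $z_\beta$ lies in $E_{\alpha+1}$. This completes the construction.

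Put $M=M_\kappa$. Then $M\in\cV_Y$, and $\dim_k\Phi(M)\geq\dim_k\Phi(M_0)=\lambda$. Suppose that $e$ preserves all $\Phi_l(M)$ but violates the conclusion of the theorem. For each $n$, the linear equations $g\sigma=e(gc_n)$, with $g$ running over all maps $C_n\to M$, have no common solution $\sigma\in\Phi(C_n)$. Since $\Phi(C_n)$ is finite-dimensional, finitely many of them already have none. Let $P_n$ consist of the pairs $(\pi\circ\Phi(g),\ \pi e(gc_n))$ for these $g$, and let $\varphi$ be the restriction of $\pi e$ to $\Phi(M_0)$. As $\pi$ is injective, this is a task.

The countably many maps $g$ have their images in a single $M_\beta$ with $\beta<\kappa$. So this task occurs at some active step $\alpha$. With the notation of that step, injectivity of $\pi$ gives $\pi e(K_nc_n)=a_nw_n$. For every $l$ we have
\[
u_0c_0-\sum_{n<l}(G^\eta_n+K_n)c_n=u_lc_l\in\Phi_l(M).
\]
Applying $\pi e$ and letting $l\to\infty$, we get $\pi e(u_0c_0)=x+\sum_na_nw_n=z_\alpha$. But $z_\alpha\notin E_\kappa$, a contradiction.
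\end{proof}

\end{document}
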